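\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\DB}{\mathfrak{DB}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rc}{\mathrm{c}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\length}{length}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{lemmadef}[theor]{Lemma-Definition}
\theoremstyle{definition}
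\newtheorem{remark}[theor]{Remark}

\title{Zeros of one-forms and the Mordell-Lang conjecture over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a smooth subvariety of dimension $d$, with trivial stabiliser, of an
abelian variety in characteristic $p$. R\"ossler proved that under the density
hypothesis of the Mordell-Lang conjecture, $Y$ is defined over a finite field if
$p>d^2\int_Y\rc_1(\Omega_Y)^d$ or if $\Omega_Y$ is strongly semistable. We give a
short proof of these results, which also removes the factor $d^2$. In place of
Langer's theory of semistable sheaves, we use the fact that $\Omega_Y$ is generated
by global one-forms, each of which has a zero. This fact does not require
smoothness, so the same argument shows that a singular $Y$ has a finite cover
defined over a finite field, as first proved by Hrushovski.
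\end{abstract}

\section{Introduction}

Fix an algebraically closed field $F$ of characteristic $p>0$, an abelian variety
$B$ over $F$ and an integral closed subscheme $Y\subseteq B$. We assume that
$\Stab(Y)=0$, where $\Stab(Y)$ is the closed subgroup scheme of $B$ whose points
with values in an $F$-scheme $S$ are the $b\in B(S)$ with $b+Y_S=Y_S$. Fix also a
subgroup $\Lambda$ of $B(F)$ such that $\Lambda\otimes\mZ_{(p)}$ is finitely
generated over the local ring $\mZ_{(p)}$.

We consider the Mordell-Lang conjecture in the form given to it in \cite{R}.

\begin{theor}[Hrushovski \cite{H}]\label{ML}
If $Y\cap\Lambda$ is Zariski dense in $Y$, then $Y$ is the target of a finite
surjective morphism $h:Y'_F\to Y$, where $Y'$ is a projective variety over a finite
subfield of $F$.
\end{theor}

The case of curves goes back to Samuel \cite{Sa}, and the case where $B$ is ordinary
to Abramovich and Voloch \cite{AV}. Hrushovski's proof uses model theory. The later
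proofs in \cite{RMM}, \cite{C}, \cite{Z} and \cite{BBP} rest on the Manin-Mumford
conjecture or on the Pink-R\"ossler classification of subvarieties invariant under
an isogeny. For smooth $Y$, R\"ossler \cite{R} gave a geometric proof, based on
Langer's work \cite{L} on semistable sheaves, and obtained two criteria for $h$ to
be an isomorphism. Our aim is to give a simple proof of these criteria, in the
following form.

\begin{theor}\label{bigp}
Assume that $Y$ is smooth, that $Y\cap\Lambda$ is Zariski dense in $Y$ and that
\[
p>\int_Y\rc_1(\Omega_Y)^{\dim(Y)}.
\]
Then $Y\simeq Y'_F$ for a projective variety $Y'$ over a finite subfield of $F$.
\end{theor}

\begin{theor}\label{sss}
Assume that $Y$ is smooth, that $Y\cap\Lambda$ is Zariski dense in $Y$ and that
$\Omega_Y$ is strongly semistable with respect to $\det(\Omega_Y)$. Then
$Y\simeq Y'_F$ for a projective variety $Y'$ over a finite subfield of $F$.
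\end{theor}

Strong semistability means that all sufficiently high Frobenius pull-backs are
slope semistable. Theorem \ref{sss} is \cite[Th.~1.4]{R}. Theorem \ref{bigp}
sharpens \cite[Th.~1.2]{R}, where the right-hand side of the inequality is
multiplied by $\dim(Y)^2$. We do not use Theorem \ref{ML}. It is proved along the
way, for singular $Y$ as well.

The argument runs as follows. Let $X$ be a model of $Y$ over a function field $K$.
Taylor expansion in $K$ is trivial on $p^n$-th powers in degrees below $p^n$. The
density hypothesis and the Verschiebung provide a finite cover of $X$ defined over
$K^{p^n}$, so in these degrees Taylor expansion extends to the functions on $X$,
with algebraic functions as coefficients. Now $\Omega_Y$ is generated by global
forms which have a zero, and this has two consequences. First, the extension is
unique, so its coefficients are purely inseparable over $K(X)$. Second, their
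exponent of inseparability is bounded. Indeed, the first coefficient which requires
$p^m$-th roots gives a non-zero $p^m$-linear map from $\Omega_Y$ to a fixed sheaf.
Such a map turns a zero into a zero of order at least $p^m$, which is impossible for
large $m$. Hence all the coefficients live on one finite cover, and the expansion
defines a formal morphism from a constant variety onto $X$. It remains to
algebraise this morphism.

Several of these ideas come from earlier work. The use of the cosets of $p^n\Lambda$
and of the Verschiebung goes back to \cite{AV}. Our expansions are points of the jet
schemes of Buium \cite{B} and R\"ossler \cite{RMM}. The plan of splitting the whole
jet tower on one inseparable cover and then algebraising is that of \cite{R} and of
Gillet and R\"ossler \cite{GR}, and our algebraisation and descent follow theirs.
The passage from uniqueness to inseparability is a form of an argument of
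Moret-Bailly (see \cite[Lemma 3.9]{R}), and the appearance of a $p^m$-linear map is
akin to the injectivity criterion of Szpiro and Lewin-M\'en\'egaux (see
\cite[Prop.~3.10]{R}).

What is new is the control of inseparability by orders of vanishing (Proposition
\ref{key}). It replaces the two theorems of Langer used in \cite{R}, on the
stabilisation of Harder-Narasimhan filtrations under Frobenius and on the slopes of
Frobenius pull-backs. Moreover, by working directly with Taylor coefficients we
replace the torsors, critical schemes and cohomology groups of \cite{R} by one
application of the Leibniz rule. Apart from foundational material, the only result
we quote is the ampleness of $\det(\Omega_Y)$ for smooth $Y$, which is quoted in
\cite{R} too. It is not needed for Theorem \ref{ML}.

Section \ref{main} states the results for families from which the three theorems
follow. Section \ref{forms} contains the facts about one-forms. The results of
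section \ref{main} are proved in section \ref{proofs}, and the three theorems are
deduced in section \ref{last}.

{\bf Basic notational conventions.} Varieties are integral. The absolute Frobenius
of a scheme $Z$ of characteristic $p$ is denoted by $\Fr_Z$. If $Z$ is integral and
$q$ is a power of $p$, then $Z^{1/q}$ is the $Z$-scheme with the same underlying
space as $Z$ and with structure sheaf $\CO_Z^{1/q}$. An additive map $\phi:M\to E$
of $\CO_Z$-modules is \emph{$p^m$-linear} if $\phi(f\omega)=f^{p^m}\phi(\omega)$ for
all local sections $f$ of $\CO_Z$ and $\omega$ of $M$. By adjunction, these maps
form the group $\Hom(\Fr_Z^{m*}M,E)$.

\section{Main results}\label{main}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $U=\Spec R$
be a smooth affine variety over $k$, with function field $K$. Let $u\in U$ be a
closed point and let $\widehat R$ be the completed local ring at $u$. After
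shrinking $U$ around $u$, we choose $x_1,\dots,x_s\in R$ which vanish at $u$ and
define an \'etale morphism $U\to\mathbb A^s_k$. Write $t=(t_1,\dots,t_s)$. By
\'etaleness, there is a unique homomorphism of $k$-algebras
\[
\tau:R\to R[[t]]\qquad\text{with}\qquad
\tau(r)\equiv r \bmod (t),\quad \tau(x_i)=x_i+t_i.
\]
Evaluating the coefficients of $\tau$ at $u$ gives a map $R\to k[[t]]$, by which we
identify $\widehat R$ with $k[[t]]$.

Let $\CA$ be an abelian scheme over $U$ and let $\CX\subseteq\CA$ be a closed
subscheme, flat over $U$, with geometrically integral fibres of dimension
$d\geqslant1$. Let $X\subseteq A$ be the generic fibres. \emph{We assume that
$\Stab(X)=0$.} The scheme $\CX$ is integral. Let $L$ be its function field, let
$\bar L$ be an algebraic closure of $L$, and let $\CO^+$ be the integral closure of
the sheaf $\CO_\CX$ in $\bar L$.

By an \emph{expansion of order $n$} we mean a homomorphism of sheaves of rings
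\[
D:\CO_\CX\to\CO^+[t]/(t)^{n+1},\qquad
D(f)=\sum_{|\alpha|\leqslant n}D_\alpha(f)\,t^\alpha,
\]
such that $D_0$ is the inclusion and $D$ agrees with $\tau$ on $R$. In other words,
$D$ is a Hasse-Schmidt derivation with values in $\CO^+$ which extends $\tau$.

\begin{lemmadef}\label{DB}
Assume that $X$ is smooth over $K$. There is a largest power $p^m$ such that
$\Hom(\Fr_X^{m*}\Omega_{X/K},\Omega_{X/K})\neq0$. Following \cite{R}, we denote it
by $\DB(X)$. It satisfies
\[
\DB(X)\leqslant\int_X\rc_1(\Omega_{X/K})^d.
\]
\end{lemmadef}

\begin{theor}\label{mainth}
Each of the following statements implies the next.
\begin{itemize}
\item[\rm(a)] For every $n\geqslant1$ there is a $\gamma\in\CA(U)$ such that
$X(K^\sep)\cap(\gamma+p^nA(K^\sep))$ is dense in $X$.
\item[\rm(b)] There are expansions of every order.
\item[\rm(c)] There are a projective variety $W$ over $k$ and a finite surjective
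$\widehat R$-morphism
\[
\iota:W_{\widehat R}\to\CX_{\widehat R}.
\]
If $\CX$ is smooth over $U$, one may take $W=\CX_u^{1/q}$ with $q=\DB(X)$, and
$\iota$ flat of degree $q^d$.
\end{itemize}
\end{theor}

Let $\Gamma_0\subseteq A(K)$ be a finitely generated subgroup. Let $\Gamma$ be the
group of all $\lambda\in A(\bar K)$ such that $m\lambda\in\Gamma_0$ for some integer
$m$ prime to $p$.

\begin{cor}\label{cor}
If $X_{\bar K}\cap\Gamma$ is dense in $X_{\bar K}$, there are a projective variety
$W$ over $k$ and a finite surjective $K^\sep$-morphism
\[
h:W_{K^\sep}\to X_{K^\sep}.
\]
If $X$ is smooth, one may take $W$ smooth and $h$ flat of degree $\DB(X)^d$.
\end{cor}

These statements contain Theorem 2.2 and Corollary 2.3 of \cite{R}. See Remark
\ref{compare}.

\section{The geometry of one-forms in positive characteristic}\label{forms}

In this section, $Y$ is a closed subvariety of dimension $d\geqslant1$ of an abelian
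variety $B$ over an algebraically closed field $l$ of characteristic $p$, and
$\Stab(Y)=0$. We write $\Omega_Y$ for the sheaf of K\"ahler differentials of $Y$
over $l$. We quote from Abramovich \cite[Lemma 6]{A} the fact that \emph{if $Y$ is
smooth, then $\det(\Omega_Y)$ is ample}.

\begin{lemma}\label{zeros}
There are global sections $\omega_1,\dots,\omega_r$ generating $\Omega_Y$ and closed
points $y_1,\dots,y_r$ of $Y$ such that $\omega_i\in\mfm_{y_i}\Omega_{Y,y_i}$ for
every $i$.
\end{lemma}

\begin{proof}
The space of invariant one-forms on $B$ is $\Lie(B)^\vee$, and it generates
$\Omega_Y$. The restriction to $Y$ of such a form vanishes at a closed point $y$
exactly when the form annihilates the Zariski tangent space
$T_yY\subseteq\Lie(B)$. It suffices to show that these annihilators span
$\Lie(B)^\vee$, that is, that $\bigcap_yT_yY=0$.

Let $v$ lie in this intersection and let $\partial_v$ be the corresponding invariant
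vector field. If $f$ is a local section of the ideal of $Y$, then $\partial_vf$
vanishes at the closed points of $Y$, so it lies in this ideal because $Y$ is
reduced. Translation by $v\in B(l[\epsilon]/\epsilon^2)$ acts on functions by
$f\mapsto f+\epsilon\,\partial_vf$. Hence $v$ is a point of $\Stab(Y)$, and $v=0$.
\end{proof}

\begin{prop}\label{key}
\leavevmode
\begin{itemize}
\item[\rm(i)] If $Z$ is integral and $\pi:Z\to Y$ is finite and surjective, then
$\Hom(\Omega_Y,\pi_*\CO_Z)=0$.
\item[\rm(ii)] If $E$ is a torsion free coherent sheaf on $Y$, then
$\Hom(\Fr_Y^{m*}\Omega_Y,E)=0$ for all large $m$.
\item[\rm(iii)] If $Y$ is smooth and $\Hom(\Fr_Y^{m*}\Omega_Y,\Omega_Y)\neq0$, then
$p^m\leqslant\int_Y\rc_1(\Omega_Y)^d$.
\end{itemize}
\end{prop}

For smooth $Y$, part (i) also appears in \cite[Lemma 3.8]{R}.

\begin{proof}
(i) The image of $\omega_i$ is a global function on the projective variety $Z$, so
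it is constant. It vanishes at the points above $y_i$, so it is zero.

(ii) Let $\phi:\Omega_Y\to E$ be non-zero and $p^m$-linear. Since the $\omega_i$
generate $\Omega_Y$, there is an $i$ with
\begin{equation}\label{order}
0\neq\phi(\omega_i)\in H^0(Y,E)\cap\mfm_{y_i}^{p^m}E_{y_i}.
\end{equation}
Here $H^0(Y,E)$ embeds in $E_{y_i}$ because $E$ is torsion free. For each $i$, the
finite-dimensional spaces $H^0(Y,E)\cap\mfm_{y_i}^jE_{y_i}$ decrease with $j$, and
their intersection is zero by Krull's intersection theorem. So they vanish for large
$j$, and \eqref{order} bounds $m$.

(iii) By \eqref{order}, some non-zero global one-form vanishes to order at least
$p^m$ at a point $y$. Its exterior product with $d-1$ suitable forms among the
$\omega_j$ is a non-zero section $s_1$ of $\det(\Omega_Y)$ with the same property.
The bundle $\det(\Omega_Y)$ is ample and globally generated, so it defines a finite
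morphism to a projective space. The sections which vanish at $y$ therefore have only
finitely many common zeros. Among them we can choose $s_2,\dots,s_d$ successively so
that the scheme $\Sigma=\{s_1=\dots=s_d=0\}$ is finite. The local ring $(O,\mfm)$ of
$\{s_2=\dots=s_d=0\}$ at $y$ has dimension one, so $\mfm^j\neq\mfm^{j+1}$ for all
$j$. As $Y$ is smooth, we get
\[
\int_Y\rc_1(\Omega_Y)^d=\length(\Sigma)\geqslant\length(O/s_1O)
\geqslant\length(O/\mfm^{p^m})\geqslant p^m.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{DB}, Theorem \ref{mainth} and Corollary \ref{cor}}
\label{proofs}

We return to the notation of section \ref{main}. We take $\bar K$ inside $\bar L$
and apply section \ref{forms} to $Y=X_{\bar K}$, whose function field is $L\bar K$.
Absolute Frobenius commutes with every morphism, so for coherent $E$ the formation
of $\Hom(\Fr_X^{m*}\Omega_{X/K},E)$ commutes with extension of the field $K$.

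\medskip
{\bf Proof of Lemma \ref{DB}.} The group in question is non-zero for $m=0$. Now
apply Proposition \ref{key}~(iii). \qed

\medskip
{\bf Proof of Theorem \ref{mainth}: (a) implies (b).} Fix $n$, put $N=p^n$ and take
$\gamma$ as in (a). We construct an expansion of order $N-1$. This is enough, since
expansions can be truncated.

Let $S$ be the set of $a\in A(K^\sep)$ with $\gamma+Na\in X(K^\sep)$. By (a), the
finite morphism $\gamma+[N]:\CA\to\CA$ maps the closure of $S$ in $\CA$ onto $\CX$.
Let $\CZ$ be an irreducible component of this closure which maps onto $\CX$, with
its reduced structure. The points of $S$ lying in $\CZ$ are dense in $\CZ$ and
separable over $K$. Hence $\CZ_K$ is geometrically reduced.

Let $\CZ'\subseteq\CA'$ be the base change of $\CZ\subseteq\CA$ by $\Fr_U^n$. The
scheme $\CZ'$ is irreducible, being homeomorphic to $\CZ$. It is also reduced.
Indeed, $\Fr_U$ is flat, so for every affine open subset $\Spec C$ of $\CZ$ the ring
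$C\otimes_{R,\Fr^n}R$ embeds in the reduced ring $C_K\otimes_{K,\Fr^n}K$.

Multiplication by $N$ on $\CA$ is the iterated relative Frobenius $\CA\to\CA'$
followed by an isogeny $V:\CA'\to\CA$, the iterated Verschiebung. The relative
Frobenius maps $\CZ$ onto $\CZ'$. Since $\CZ'$ is reduced, $\gamma+V$ restricts to a
finite surjective $U$-morphism $\pi:\CZ'\to\CX$. An $L$-embedding of the function
field of $\CZ'$ in $\bar L$ gives inclusions
\[
\CO_\CX\subseteq\pi_*\CO_{\CZ'}\subseteq\CO^+.
\]
For $r\in R$ we have $\tau(r^N)=\tau(r)^N\equiv r^N \bmod (t)^N$. So the formula
$c\otimes r\mapsto c\otimes\tau(r)$ on the rings $C\otimes_{R,\Fr^n}R$ defines a
homomorphism $\CO_{\CZ'}\to\CO_{\CZ'}[t]/(t)^N$. Its restriction to $\CO_\CX$ is the
required expansion. \qed

\medskip
{\bf Proof of Theorem \ref{mainth}: (b) implies (c).} We begin by choosing a power
$q$ of $p$. Let $\widetilde\CO$ be the integral closure of $\CO_X$ in $L$ and let
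$E$ be the image of $\Omega_{\widetilde\CO/k}$ in the constant sheaf $\Omega_{L/k}$.
(These differentials are taken over $k$, not over $K$.) The $\CO_X$-module $E$ is
coherent, because $\widetilde\CO$ is finite over $\CO_X$ and $K$ is finitely
generated over $k$. It is torsion free, and so is $E_{\bar K}$, because $X$ is
geometrically integral. By Proposition \ref{key}~(ii), we can choose $q$ such that
\begin{equation}\label{q}
\Hom(\Fr_X^{m*}\Omega_{X/K},E)=0\quad\text{whenever }p^m>q.
\end{equation}
If $X$ is smooth, we take $q=\DB(X)$. This choice satisfies \eqref{q}, since
$E=\Omega_{X/k}$ then lies in an exact sequence
\[
0\to\CO_X\otimes_K\Omega_{K/k}\to E\to\Omega_{X/K}\to0,
\]
and $\Hom(\Fr_X^{m*}\Omega_{X/K},\CO_X)=0$ by Proposition \ref{key}~(i) applied to
$\pi=\Fr_Y^m$.

\emph{Step 1. There is only one expansion of each order.} Suppose that $D\neq D'$
are two of them, and take $\alpha$ with $D_\alpha\neq D'_\alpha$ and $|\alpha|$
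minimal. The Leibniz rule
\begin{equation}\label{leibniz}
D_\alpha(fg)=fD_\alpha(g)+gD_\alpha(f)
+\sum_{\substack{\beta+\beta'=\alpha\\ \beta,\beta'\neq0}}D_\beta(f)D_{\beta'}(g)
\end{equation}
shows that $D_\alpha-D'_\alpha$ is an $R$-derivation $\CO_\CX\to\CO^+$. We pass to
the generic fibre and extend $\bar K$-linearly. This gives a non-zero linear map
from $\Omega_Y$ to the integral closure of $\CO_Y$ in $\bar L$. As $\Omega_Y$ is
coherent, the map takes its values in $\pi_*\CO_Z$, where $\pi:Z\to Y$ is the
normalisation of $Y$ in some finite extension of its function field. This
contradicts Proposition \ref{key}~(i).

\emph{Step 2. The coefficients of an expansion $D$ lie in $L^{1/q}$.} Taking the
stalk at the generic point, we regard $D$ as defined on $L$. For
$\sigma\in\Aut(\bar L/L)$, the map $\sigma\circ D$ is again an expansion, so it
equals $D$ by Step 1. The coefficients of $D$ are therefore purely inseparable over
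$L$. Since $D$ is a homomorphism of $k$-algebras and the field $L$ is finitely
generated over $k$, they all lie in $L^{1/p^j}$ for some $j$.

Suppose that $D_\alpha(L)\not\subseteq L^{1/q}$ for some $\alpha$, and take
$|\alpha|$ minimal. Let $Q=p^m$ be the least power of $p$ with
$D_\alpha(L)\subseteq L^{1/Q}$. Then $Q>q$. Consider the additive map
\[
\delta:L\to\Omega_{L/k},\qquad \delta(f)=\dd\bigl(D_\alpha(f)^Q\bigr).
\]
As $k$ is perfect, the kernel of $\dd:L\to\Omega_{L/k}$ is $L^p$. Hence
$\delta\neq0$, by the minimality of $Q$. On the other hand, $\dd(c^Q)=0$ for every
$c\in L^{1/q}$, because $Q>q$. This applies to the elements of $L$ and, by the
minimality of $|\alpha|$, to the sum in \eqref{leibniz}. Since
$D_\alpha(K)\subseteq K$, we obtain
\[
\delta(fg)=f^Q\delta(g)+g^Q\delta(f),\qquad\delta(K)=0.
\]
If $f$ is a local section of $\CO_X$, then $D_\alpha(f)^Q$ lies in $L$ and is
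integral over $\CO_X$, so $\delta(f)$ is a section of $E$. Thus
$\dd f\mapsto\delta(f)$ defines a non-zero $p^m$-linear map $\Omega_{X/K}\to E$.
This contradicts \eqref{q}.

\emph{Step 3. Algebraisation.} Let $\CW$ be the normalisation of $\CX$ in $L^{1/q}$.
It is finite and surjective over $\CX$. Let $W$ be an irreducible component of the
fibre $\CW_u$ which maps onto $\CX_u$, with its reduced structure. This is a
projective variety of dimension $d$ over $k$.

The expansions given by (b) are compatible under truncation by Step 1, and their
coefficients are functions on $\CW$ by Step 2. Restricting the coefficients to $W$,
we obtain compatible morphisms
\[
W_{R_n}\to\CX_{R_n}\qquad\text{over }R_n=k[[t]]/(t)^{n+1}.
\]
For $n=0$ this is the finite surjection $W\to\CX_u$. By Grothendieck's theorem
\cite[III, 5.4.1]{EGA}, every morphism between the formal completions of two proper
schemes over a complete noetherian local ring is algebraic. So these morphisms come
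from an $\widehat R$-morphism $\iota:W_{\widehat R}\to\CX_{\widehat R}$.

An open subset of $W_{\widehat R}$ which contains the special fibre is the whole
scheme, by properness. In particular $\iota$ is quasi-finite, and being proper it is
finite. The generic fibres of its source and target are irreducible of dimension
$d$, so its image contains the generic fibre of $\CX_{\widehat R}$. This fibre is
dense by flatness, so $\iota$ is surjective.

If $\CX$ is smooth over $U$, then $\CW=\CX^{1/q}$ and $W=\CX_u^{1/q}$. The variety
$W$ is then smooth, and it is flat of degree $q^d$ over $\CX_u$. By the fibrewise
criterion \cite[IV, 11.3.10]{EGA}, $\iota$ is flat in a neighbourhood of the special
fibre. Hence it is flat everywhere, of degree $q^d$. \qed

\medskip
{\bf Proof of Corollary \ref{cor}.} The statement concerns only the generic fibre,
so we may shrink $U$ and change $u$. We arrange that $\Gamma_0\subseteq\CA(U)$, and
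that $\CX$ is smooth over $U$ if $X$ is smooth.

Multiplication by an integer prime to $p$ is \'etale on $A$, so
$\Gamma\subseteq A(K^\sep)$. B\'ezout's identity gives $\Gamma=\Gamma_0+p^n\Gamma$.
Thus $\Gamma$ is a finite union of cosets $\gamma+p^n\Gamma$ with
$\gamma\in\Gamma_0$. As $X$ is irreducible, one of them meets $X$ in a dense set. So
statement (a) of Theorem \ref{mainth} holds, and we obtain $W$ and $\iota$ as in (c).

Let $\widehat K$ be the fraction field of $\widehat R$. The morphism
$\iota_{\widehat K}$ comes from a finite surjective morphism $W_T\to X_T$ over a
finitely generated $K$-subalgebra $T$ of $\widehat K$, and in the smooth case we may
take this morphism flat of degree $\DB(X)^d$
\cite[IV, 8.8.2, 8.10.5, 11.2.6]{EGA}. The extension $\widehat K/K$ is separable,
since $R$ is excellent. Hence $T$ is geometrically reduced over $K$, and $\Spec T$
has a $K^\sep$-point. Specialising at this point gives $h$. \qed

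\begin{remark}\label{compare}
The hypothesis of \cite[Th.~2.2]{R} provides, for each $n$, a closed subscheme of
the jet scheme $J^n(\CX/U)$ which is finite and surjective over $\CX$, namely a
translate of a critical scheme. Let $\CZ'$ be a reduced irreducible component of it
which dominates $\CX$. By the definition of jet schemes \cite[\S2.1]{RMM}, the
inclusion $\CZ'\to J^n(\CX/U)$ is a morphism
$\CZ'\times_k\Spec k[t]/(t)^{n+1}\to\CX$ over $\tau$. This gives an expansion of
order $n$. Since $u$ was arbitrary, the implication (b)$\Rightarrow$(c) therefore
contains \cite[Th.~2.2]{R}.

In \cite[Cor.~2.3]{R}, the variety $X$ is smooth with arbitrary stabiliser, and the
conclusion concerns $X/\Stab(X)\subseteq A/\Stab(X)$. This quotient is smooth and
has trivial stabiliser. Either it is a point, or Corollary \ref{cor} applies to it
and to the image of $\Gamma_0$.
\end{remark}

\section{Proof of Theorems \ref{ML}, \ref{bigp} and \ref{sss}}\label{last}

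Let $F$, $B$, $Y$ and $\Lambda$ be as in the introduction, with $Y\cap\Lambda$ dense
in $Y$. A point is defined over $\mathbb F_p$, so we assume that
$d=\dim(Y)\geqslant1$. Choose a finitely generated subgroup
$\Gamma_0\subseteq\Lambda$ which generates $\Lambda\otimes\mZ_{(p)}$. Every element
of $\Lambda$ then has a multiple in $\Gamma_0$ by an integer prime to $p$.

Let $k=\bar{\mathbb F}_p\subseteq F$. Choose a finitely generated extension
$K\subseteq F$ of $k$ over which $Y\subseteq B$ has a model $X\subseteq A$ with
$\Gamma_0\subseteq A(K)$. Over a small enough smooth affine variety $U$ with
function field $K$, this model spreads out to $\CX\subseteq\CA$ as in section
\ref{main}. We have $\Lambda\subseteq\Gamma$, so Corollary \ref{cor} gives a finite
surjective morphism
\[
h:W_F\to Y.
\]
The variety $W$ is projective over $\bar{\mathbb F}_p$, so it has a model $Y'$ over
a finite field. This proves Theorem \ref{ML}.

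Now let $Y$ be smooth. We may take $h$ flat of degree $\DB(X)^d$, so that $h$ is an
isomorphism if $\DB(X)=1$. If $p>\int_Y\rc_1(\Omega_Y)^d$, then $\DB(X)$ is a power
of $p$ which is less than $p$ by Lemma \ref{DB}. So it equals $1$, and Theorem
\ref{bigp} follows.

Finally, suppose that $\Omega_Y$ is strongly semistable. Its slope
$\mu=\frac1d\int_Y\rc_1(\Omega_Y)^d$ is positive. For large $j$, a non-zero map
$\Fr_Y^{m*}\Omega_Y\to\Omega_Y$ pulls back under $\Fr_Y^j$ to a non-zero map from a
semistable bundle of slope $p^{m+j}\mu$ to a semistable bundle of slope $p^j\mu$.
The slope of its image is at least $p^{m+j}\mu$ and at most $p^j\mu$, so $m=0$.
Hence $\DB(X)=1$, which proves Theorem \ref{sss}. \qed

\begin{thebibliography}{99}

\bibitem{A} D. Abramovich, \emph{Subvarieties of semiabelian varieties}, Compositio
Math. 90 (1994), 37--52.

\bibitem{AV} D. Abramovich and J. F. Voloch, \emph{Toward a proof of the
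Mordell-Lang conjecture in characteristic $p$}, Internat. Math. Res. Notices 1992,
no.~5, 103--115.

\bibitem{BBP} F. Benoist, E. Bouscaren and A. Pillay, \emph{On function field
Mordell-Lang and Manin-Mumford}, J. Math. Log. 16 (2016); arXiv:1404.6710.

\bibitem{B} A. Buium, \emph{Intersections in jet spaces and a conjecture of
S.~Lang}, Ann. of Math. 136 (1992), 557--567.

\bibitem{C} C. Corpet, \emph{Around the Mordell-Lang and Manin-Mumford conjectures
in positive characteristic}, arXiv:1212.5193.

\bibitem{GR} H. Gillet and D. R\"ossler, \emph{Rational points of varieties with
ample cotangent bundle over function fields}, Math. Ann. 371 (2018);
arXiv:1312.6008.

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique} III, IV, Publ. Math. IH\'ES (1961--1967).

\bibitem{H} E. Hrushovski, \emph{The Mordell-Lang conjecture for function fields},
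J. Amer. Math. Soc. 9 (1996), 667--690.

\bibitem{L} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of
Math. 159 (2004), 251--276.

\bibitem{RMM} D. R\"ossler, \emph{On the Manin-Mumford and Mordell-Lang conjectures
in positive characteristic}, Algebra Number Theory 7 (2013), 2039--2057;
arXiv:1104.4311.

\bibitem{R} D. R\"ossler, \emph{Strongly semistable sheaves and the Mordell-Lang
conjecture over function fields}, arXiv:1412.7303. Statement numbers refer to the
revised version, which contains the effective bounds.

\bibitem{Sa} P. Samuel, \emph{Compl\'ements \`a un article de Hans Grauert sur la
conjecture de Mordell}, Publ. Math. IH\'ES 29 (1966), 55--62.

\bibitem{Z} P. Ziegler, \emph{Mordell-Lang in positive characteristic}, Rend. Semin.
Mat. Univ. Padova 134 (2015); arXiv:1311.7608.

\end{thebibliography}

\end{document}
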